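\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\sHom}{\mathcal{H}\mathrm{om}}
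\newcommand{\sEnd}{\mathcal{E}\mathrm{nd}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\avg}{avg}
\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Extensions of equivariant vector bundles]{On extensions of Galois equivariant vector bundles in $p$-adic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong has determined which pairs of vector bundles on the Fargues-Fontaine curve have a semistable extension. We prove an equivariant version of his theorem for the Galois group of a $p$-adic field $K$. For any finite sequence of equivariant bundles, we compute the lowest Harder-Narasimhan polygon of a successive extension in terms of slopes and Hodge-Tate weights. The formula holds as soon as $[K:\Q_p]$ exceeds an explicit bound, and over every $K$ under a genericity condition. For $\Q_p$-coefficients, the bound is asymptotically optimal.
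\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}$ $

The Fargues-Fontaine curve \cite{FF} turns questions about Galois representations into questions about vector bundles. Let $K$ be a finite extension of $\Q_p$. Its absolute Galois group $G_K$ acts on the curve $X$ associated to $\mathbb{C}_p^\flat$ and fixes a closed point $\infty$. The $G_K$-equivariant vector bundles on $X$ are equivalent to $(\varphi,\Gamma)$-modules over the Robba ring, and the semistable ones of slope $0$ are equivalent to $p$-adic representations of $G_K$.

In this article, we ask when given equivariant bundles have a semistable equivariant extension. Without the Galois action, the answer is a theorem of Hong \cite[Theorem 1.1.1]{Hong1}, which builds on \cite{BFH}: two bundles $\Dcal$ and $\Fcal$ are the kernel and cokernel in a short exact sequence with semistable middle term exactly when $\mu_{\max}(\Dcal)\le\mu(\Dcal\oplus\Fcal)\le\mu_{\min}(\Fcal)$. Hong \cite{Hong2} and Chen-Tong \cite{CT} have since given inductive criteria for an arbitrary middle term. These results do not produce equivariant extensions, which form only a finite dimensional $\Q_p$-vector space. In fact the equivariant answer is different, as one sees for two line bundles from the work of Colmez \cite{Col} and Nakamura \cite{Nak1}.

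To state our answer, we fix a finite extension $L$ of $\Q_p$ as coefficient field and work on $X_L=X\otimes_{\Q_p}L$. Let $\Sigma$ be the set of $\Q_p$-embeddings $K\to\Lbar$, and write $\avg_\tau$ for the average over $\tau\in\Sigma$. An equivariant bundle of rank $r$ has $r$ Hodge-Tate-Sen weights at each $\tau$, which we call its \emph{$\tau$-weights}. The cyclotomic character $\chi$ has weight $1$. We say that an equivariant bundle is \emph{positive} if it is de Rham and all its weights are positive. A \emph{subbundle} is always saturated and $G_K$-stable.

\begin{thm}\label{intro two step}
Let $\Dcal$ and $\Fcal$ be nonzero $G_K$-equivariant vector bundles on $X_L$, and let $n$ and $\mu$ be the rank and slope of $\Dcal\oplus\Fcal$. The following conditions are necessary and sufficient for the existence of a finite extension $K'/K$ and a $G_{K'}$-equivariant exact sequence
\[0\longrightarrow\Dcal\longrightarrow\Ecal\longrightarrow\Fcal\longrightarrow0\]
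with $\Ecal$ semistable:
\begin{enumerate}[label=(\roman*)]
\item $\mu_{\max}(\Dcal)\le\mu\le\mu_{\min}(\Fcal)$.
\item For all subbundles $\Dcal'\subsetneq\Dcal$ and $0\ne\Fcal'\subset\Fcal$ with $\sHom(\Fcal',\Dcal/\Dcal')$ positive, we have
\[\deg\Dcal'+\deg\Fcal'-\avg_\tau\sum_{i=1}^{l}(\alpha_{\tau,i}-\beta_{\tau,i})\le\mu\cdot(\rk\Dcal'+\rk\Fcal').\]
Here $\alpha_{\tau,1}\ge\alpha_{\tau,2}\ge\cdots$ are the $\tau$-weights of $\Dcal/\Dcal'$, $\beta_{\tau,1}\le\beta_{\tau,2}\le\cdots$ are those of $\Fcal'$, and $l=\min(\rk(\Dcal/\Dcal'),\rk\Fcal')$.
\end{enumerate}
When they hold, every $K'$ with $[K':\Q_p]\ge[L:\Q_p]\,(n^2/4+n-1)$ works.
\end{thm}

Hong's theorem follows by taking all weights to be $0$, which makes (ii) vacuous. We give the deduction in \S\ref{main section}.

Theorem \ref{intro two step} is a special case of a formula for any number of bundles. Let $\Dcal_1,\dots,\Dcal_m$ be nonzero equivariant bundles of total rank $n$, with $m\ge2$. A \emph{successive extension} of them is an equivariant bundle $\Ecal$ with subbundles $0=\Ecal_0\subset\dots\subset\Ecal_m=\Ecal$ and identifications $\Ecal_i/\Ecal_{i-1}=\Dcal_i$. The restriction of an equivariant bundle to the complement of $\infty$ has finite length, and we call its Jordan-H\"older factors the \emph{constituents} of the bundle. We use two integers:
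\begin{itemize}
\item $d$ is the least size of a $\Gal(\Lbar/L)$-orbit in $\Sigma$. Thus $d\ge[K:\Q_p]/[L:\Q_p]$, and $d=[K:\Q_p]$ if $L=\Q_p$.
\item $\rho$ is the maximum over $k$ of the multiplicity of $\chi$ as a constituent of $\bigoplus_{i\le k<j}\sHom(\Dcal_j,\Dcal_i)$. Thus $\rho\le n^2/4$.
\end{itemize}
In Definition \ref{def P} we define a concave polygon $P$ from the degrees and weights of the subbundles of the $\Dcal_i$, by a formula which generalizes the left side of (ii).

\begin{thm}\label{intro general}
The polygon $P$ does not change under finite extensions of $K$, and every successive extension $\Ecal$ satisfies $\HN(\Ecal)\ge P$. There is a $G_K$-equivariant successive extension with $\HN(\Ecal)=P$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item\label{large} $d\ge\rho+n-1$.
\item\label{generic} $\rho=0$, and no single $\Dcal_i$ has a repeated constituent.
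\end{enumerate}
\end{thm}

In total degree $0$, this decides in both cases whether the $\Dcal_i$ are the graded pieces of a filtration on the $(\varphi,\Gamma)$-module of a Galois representation.

One would like to have the equality over every $K$, but this is false. For $L=\Q_p$ and every $n\ge3$, Proposition \ref{sharpness} gives a counterexample with $\rho=0$ and $d=n-2$, and another with $d=\rho=\lfloor(n-1)^2/4\rfloor$. Hence the bound in \ref{large} is optimal when $\rho=0$, and the uniform bound $n^2/4+n-1$ is optimal up to a term linear in $n$. We do not determine the exact uniform bound.

\subsection{Outline of the proof}$ $

The lower bound comes from $p$-adic Hodge theory. Positivity forces certain subquotients of $\Ecal$ to be de Rham up to a twist, and their Frobenius slopes then produce subbundles of large degree. This part is in the spirit of the work of Fontaine-Rapoport \cite{FR} on the existence of admissible filtrations.

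For the converse, the dimension theory of diamonds used in \cite{BFH,Hong1} does not see equivariant classes, so we argue by deformation. We take $\Ecal$ with minimal HN polygon and a step $\Wcal$ of its HN filtration. Minimality forces $\Wcal$ to deform along every line in the relevant spaces of extensions. We compare this with the Euler characteristic formula to constrain the weights of $\Wcal$ and $\Ecal/\Wcal$. Tate duality contributes the term $\rho$ in \ref{large}, and the motion of subbundles inside the $\Dcal_i$ contributes the term $n-1$. To keep the latter linear in $n$, we use a torus fixed point in a moduli space of Kronecker modules. Finally, we move $\Wcal$ into general position at $\infty$ and find that it gives one of the points which define $P$.

\section{Preliminaries}

\subsection{Equivariant bundles on the Fargues-Fontaine curve}$ $

From now on, a \emph{bundle} is a vector bundle on $X_L$ with a continuous $G_K$-action. By \cite{FF}, \cite{Ber1} and \cite{Nak1}, a bundle $\Vcal$ can also be viewed in two other ways. It is a $(\varphi,\Gamma)$-module over the Robba ring $\Rcal$ of $K$ with coefficients in $L$, which is a finite product of B\'ezout domains. It is also a $B$-pair $(\Vcal_e,\Vcal_\dR^+)$, where $\Vcal_e$ is the $B_e\otimes L$-representation of sections away from $\infty$ and $\Vcal_\dR^+$ is a $G_K$-stable lattice in $\Vcal_\dR=B_\dR\otimes_{B_e}\Vcal_e$.

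The $B_e\otimes L$-representations form a Tannakian category over $L$, with the generic fiber as a fiber functor. Subbundles of $\Vcal$ correspond to subrepresentations of $\Vcal_e$. We put $D_\dR(\Vcal)=\Vcal_\dR^{G_K}$, and write $M_\tau=M\otimes_{K\otimes L,\tau}\Lbar$ for a $K\otimes L$-module $M$.

We define $\deg\Vcal$ as the degree of the pushforward to $X$ divided by $[L:\Q_p]$. The Harder-Narasimhan polygon $\HN(\Vcal)$ is concave, and the HN filtration consists of subbundles. If the rank and degree of a subbundle form a vertex of $\HN(\Vcal)$, then this subbundle is a step of the HN filtration. To \emph{twist} means to enlarge $L$ and tensor with a character of $G_K$. This does not affect degrees or HN polygons.

For a vector space $V$ with a decreasing filtration, we write $t_H(V)$ for the sum of the jumps, and we call the negatives of the jumps the \emph{weights} of $V$. Subquotients carry the induced filtration.

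\begin{prop}[{\cite{Fon}, see also \cite[\S3]{BHS}}]\label{pdR}
For each $\tau\in\Sigma$, the functor $D_\tau(\Vcal):=D_{\mathrm{pdR}}(\Vcal)_\tau$ is an exact tensor functor from bundles with integral weights to filtered $\Lbar$-vector spaces with a nilpotent endomorphism $\nu$. It depends only on $\Vcal_\dR^+$, its weights are the $\tau$-weights of $\Vcal$, and $\ker\nu=D_\dR(\Vcal)_\tau$ as filtered spaces.
\end{prop}

For $\Vcal$ with integral weights, we define $t_N(\Vcal)$ by
\begin{equation}\label{degree}
\deg\Vcal=\avg_\tau t_H(D_\tau(\Vcal))-t_N(\Vcal).
\end{equation}
A change of lattice changes $\deg$ and $\avg_\tau t_H$ by the same amount, as one checks on determinants. Hence $t_N$ depends only on $\Vcal_e$. It is additive in exact sequences.

\begin{prop}[\cite{Ber1,Ber2}]\label{monodromy}
De Rham bundles are equivalent to filtered $(\varphi,N,G_K)$-modules with coefficients in $L$. Subbundles correspond to $(\varphi,N,G_K)$-submodules, and $t_N$ is the sum of the Frobenius slopes.
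\end{prop}

Since $N$ lowers slopes by $1$, the part of lowest Frobenius slope gives a subbundle, and the part of highest Frobenius slope gives a quotient bundle.

\begin{prop}[\cite{DM}]\label{twist}
If $\Vcal$ and $\Vcal'$ are nonzero and $\sHom(\Vcal,\Vcal')$ is de Rham, then $\Vcal$ and $\Vcal'$ become de Rham after a common twist.
\end{prop}

In this situation, any twist which makes one of them de Rham also makes the other de Rham, because the evaluation map $\Vcal\otimes\sHom(\Vcal,\Vcal')\to\Vcal'$ and its analogue for the duals are surjective.

\begin{prop}[{\cite{Liu1}, \cite[\S2]{Nak1}, \cite[Appendix]{Nak2}}]\label{cohomology}
Let $H^i(\Vcal)$ be the continuous $G_K$-cohomology of the complex $\Vcal_e\oplus\Vcal_\dR^+\to\Vcal_\dR$.
\begin{enumerate}[label=(\arabic*)]
\item The $H^i(\Vcal)$ have finite dimensions $h^i(\Vcal)$ over $L$ and are also computed by the Herr complex. The space $H^1(\sHom(\Fcal,\Dcal))$ classifies extensions of $\Fcal$ by $\Dcal$.
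\item We have $h^1(\Vcal)=[K:\Q_p]\rk\Vcal+h^0(\Vcal)+h^2(\Vcal)$.
\item $H^2(\Vcal)$ is dual to $\Hom(\Vcal,\Ocal\otimes\chi)$. In particular, $h^2(\Vcal)$ is at most the multiplicity of $\chi$ as a constituent of $\Vcal$.
\end{enumerate}
\end{prop}

The definition of $H^i$ gives exact sequences
\begin{gather}
0\to H^0(\Vcal)\to\Vcal_e^{G_K}\to(\Vcal_\dR/\Vcal_\dR^+)^{G_K}\xrightarrow{\ \partial\ }H^1(\Vcal)\to H^1(G_K,\Vcal_e),\label{seq1}\\
H^1(G_K,\Vcal_e)\oplus H^1(G_K,\Vcal_\dR^+)\to H^1(G_K,\Vcal_\dR)\to H^2(\Vcal).\label{seq2}
\end{gather}
We also use two consequences of the theorems of Tate and Sen, applied to the graded pieces of $\Vcal_\dR$. The dimension of $(\Vcal_\dR/\Vcal_\dR^+)^{G_K}_\tau$ is at most the number of $\tau$-weights in $\Z_{>0}$. If all $\tau$-weights lie outside $\Z_{\le0}$, then $H^1(G_K,\Vcal_\dR^+)_\tau=0$.

\begin{defn}
A bundle $\Vcal$ is \emph{$\tau$-positive} if $\dim D_\dR(\Vcal)_\tau=\rk\Vcal$ and $(\Vcal_\dR^+)^{G_K}_\tau=0$.
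\end{defn}

A bundle is positive exactly when it is $\tau$-positive for all $\tau$. The property passes to direct sums, to quotient bundles, and to all equivariant subsheaves, saturated or not.

\begin{lemma}\label{rank}
The rank of $H^1(\Vcal)\to H^1(G_K,\Vcal_e)$ is at least
\[\dim\Vcal_e^{G_K}+\#\{\tau\in\Sigma:\Vcal\text{ is not $\tau$-positive}\}.\]
\end{lemma}

\begin{proof}
The space $(\Vcal_\dR/\Vcal_\dR^+)^{G_K}_\tau$ has dimension at most $\rk\Vcal$. If equality holds, then all $\tau$-weights are positive integers. In that case $H^1(G_K,\Vcal_\dR^+)_\tau=0$, so this space lifts to $D_\dR(\Vcal)_\tau$ and $\Vcal$ is $\tau$-positive. The assertion now follows from \eqref{seq1} and Proposition \ref{cohomology}(2).
\end{proof}

\subsection{Filtered vector spaces}\label{linear section}$ $

Let $V$ be a finite dimensional $\Lbar$-vector space with a decreasing filtration $\Fil^\bullet$ and a flag $0=V_{a-1}\subsetneq V_a\subsetneq\dots\subsetneq V_b=V$, where $a<b$. For $a\le k<b$, put $\nf_k=\Hom(V/V_k,V_k)\subset\mathrm{End}(V)$. The groups $1+\nf_k$ generate the unipotent radical $\sN$ of the stabilizer of the flag, whose Lie algebra is $\nf=\sum\nf_k$. For a subspace $U$, let $\overline U_i$ be the image of $U\cap V_i$ in $\overline V_i=V_i/V_{i-1}$, filtered as a subspace of $\overline V_i$. The orbit $\sN U$ consists of all subspaces with the same $\overline U_i$.

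\begin{defn}
A subspace $U$ is \emph{$k$-transverse} if for every $j$ we have $U\cap\Fil^j\subset V_k$ or $V_k\subset U+\Fil^j$. Equivalently, all maps $U\to V/U$ induced by $\nf_k$ respect the filtrations.
\end{defn}

\begin{lemma}\label{linear}
Let $U$ be a subspace of $V$.
\begin{enumerate}[label=(\arabic*)]
\item The minimum of $t_H$ on $\sN U$ is attained by a general member and equals $\sum t_H(\overline U_i)-\Delta$. Here $\Delta$ is the maximum of $\sum(\alpha-\beta)$ over all collections of disjoint pairs $(\alpha,\beta)$, each consisting of a weight $\alpha$ of some $\overline V_i/\overline U_i$ and a weight $\beta$ of some $\overline U_j$ with $i<j$. Weights are counted with multiplicity.
\item A general member of $\sN U$ is $k$-transverse for every $k$.
\item If $U$ is $k$-transverse, then $t_H((1+x)U)\ge t_H(U)$ for all $x\in\nf_k$.
\item Assume $U\cap V_a=0$ and $U+V_{b-1}=V$. Then the members of $\sN U$ have zero intersection, and no nonzero element of $\nf$ stabilizes all of them.
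\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a basis of each $\overline V_i$ adapted to both $\overline U_i$ and the filtration. Lift these to a basis $(e_u)$ of $V$ adapted to $\Fil^\bullet$, and let $I$ index the vectors which come from the $\overline U_i$. The members of $\sN U$ are spanned by vectors $e_v+\sum_u c_{uv}e_u$ for $v\in I$, where $u\notin I$ runs over strictly earlier blocks and the $c_{uv}$ are arbitrary. Now $t_H$ of a subspace is the least sum of jumps attached to a nonzero Pl\"ucker coordinate. These coordinates are the minors of $(c_{uv})$ up to sign. A minor is a nonzero polynomial exactly when its rows can be matched with columns in later blocks, which gives (1).

For (2), we may assume that $U$ maximizes the rank of $U\to V/\Fil^j$ in its orbit for every $j$. Suppose that $u\in(U\cap\Fil^j)\setminus V_k$ and $v\in V_k\setminus(U+\Fil^j)$. Choose $x\in\nf_k$ with $xu=v$. As $x$ sends a vector of the kernel outside the image, $(1+sx)U\to V/\Fil^j$ has larger rank for general $s$. This is a contradiction.

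For (3), put $U'=(1+x)U$. For each $j$ we have $U\cap\Fil^j\subset U'$ or $U'\subset U+\Fil^j$. In both cases $\dim(U'\cap\Fil^j)\ge\dim(U\cap\Fil^j)$.

For (4), let $0\ne u\in U$ and choose $x\in\nf_a$ with $xu\ne0$. Then $xu\notin U$, so $u\notin(1+x)U$. Next, the elements of $\nf$ which stabilize all members of $\sN U$ form an ideal of $\nf$. If it is nonzero, it meets the center $\Hom(V/V_{b-1},V_a)$. But a nonzero central element maps $U$ onto a nonzero subspace of $V_a$, and so does not stabilize $U$.
\end{proof}

\subsection{Kronecker modules}$ $

A \emph{Kronecker module} for a vector space $T$ is a pair of vector spaces $(W,Q)$ with a linear map $T\to\Hom(W,Q)$, all of finite dimension over a field of characteristic $0$. Its \emph{ratio} is $\dim Q/\dim W\in[0,\infty]$. It is \emph{semistable} (resp.\ \emph{stable}) if the ratio of every proper nonzero submodule is at least (resp.\ greater than) its own. Every Kronecker module has a unique HN filtration, with semistable graded pieces of increasing ratios, and this filtration commutes with algebraic field extensions.

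We recall King's results \cite{King} over an algebraically closed field, for $W,Q\ne0$. By a \emph{semi-invariant} we mean a homogeneous $\mathrm{SL}(W)\times\mathrm{SL}(Q)$-invariant polynomial of positive degree on $\Hom(T,\Hom(W,Q))$. A module is semistable exactly when some semi-invariant does not vanish on it. The Proj of the ring of invariants is a projective variety whose points are the direct sums of stable modules of the given ratio. The stable modules form an open subset.

\begin{lemma}\label{kronecker}
Let $M=(W,Q)$ be a semistable Kronecker module for $T=T_0\oplus\bigoplus_{\tau\in A}T_\tau$ over an algebraically closed field, with $W,Q\ne0$. There is a subset $B\subset A$ with $|B|\le\dim W+\dim Q-1$ such that $M$ remains semistable for $T_0\oplus\bigoplus_{\tau\in B}T_\tau$. If $M$ is not stable, we can take $|B|\le\dim W+\dim Q-2$.
\end{lemma}

\begin{proof}
The torus $\mathbb{G}_m^A$ acts on King's variety by scaling the $T_\tau$. The closure of the orbit of $M$ contains a fixed point $M'$, which is not stable if $M$ is not. Let $B$ be the set of $\tau$ such that $T_\tau$ acts nontrivially on $M'$.

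The torus fixes the isomorphism class of each stable summand $M''$ of $M'$. Since $\mathrm{Aut}(M'')=\mathbb{G}_m$ and extensions of tori split, $M''$ has a $\Z^A$-grading in which $T_0$ has degree $0$ and $T_\tau$ has degree the basis vector $e_\tau$. As $M''$ is indecomposable, its degrees are connected by steps $\pm e_\tau$. Their affine span has dimension less than the total dimension of $M''$, and it contains the direction $e_\tau$ whenever $T_\tau$ acts nontrivially on $M''$. Summing over the summands gives the bounds on $|B|$.

Choose a semi-invariant $f$ which is homogeneous in the variables of each $T_\tau$ and does not vanish on $M'$. It cannot involve the $T_\tau$ with $\tau\notin B$. Its zero locus is closed and stable under the torus, so $f(M)\ne0$.
\end{proof}

\section{Semistable bundles arising from equivariant extensions}

\subsection{Unavoidable subbundles}$ $

We fix $\Dcal_1,\dots,\Dcal_m$ as in the introduction. In this subsection, we define $P$ and show that it is a lower bound.

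\begin{defn}\label{def P}
A \emph{type} is a tuple $\bS=(\Scal_1,\dots,\Scal_m)$ of subbundles $\Scal_i\subset\Dcal_i$.
\begin{enumerate}[label=(\arabic*)]
\item We say that $\bS$ is \emph{aligned} if there are no $i<j$ with $\Scal_i\ne\Dcal_i$ and $\Scal_j\ne0$.
\item If $\bS$ is not aligned, let $a$ be the least index with $\Scal_a\ne\Dcal_a$ and $b$ the greatest index with $\Scal_b\ne0$. The \emph{window} of $\bS$ is
\[(\Acal_a,\dots,\Acal_b):=(\Dcal_a/\Scal_a,\ \Dcal_{a+1},\dots,\Dcal_{b-1},\ \Scal_b).\]
\item We say that $\bS$ is \emph{admissible} if it is aligned, or if $\sHom(\Acal_{i+1},\Acal_i)$ is positive for all $a\le i<b$.
\item For admissible $\bS$, let $\Delta_\tau(\bS)$ be the maximum of $\sum(\alpha-\beta)$ over all collections of disjoint pairs $(\alpha,\beta)$, each consisting of a $\tau$-weight $\alpha$ of some $\Dcal_i/\Scal_i$ and a $\tau$-weight $\beta$ of some $\Scal_j$ with $i<j$. We put
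\[\rk\bS:=\sum_i\rk\Scal_i\qquad\text{and}\qquad\deg\bS:=\sum_i\deg\Scal_i-\avg_\tau\Delta_\tau(\bS).\]
\item We define $P$ as the upper convex hull of the points $(\rk\bS,\deg\bS)$ for admissible $\bS$.
\end{enumerate}
\end{defn}

The numbers $\deg\bS$ are bounded above and have bounded denominators, so every vertex of $P$ comes from an admissible type. We use the notation of (4) more generally whenever the $\tau$-weights of the window differ by integers for each $\tau$.

Let $\Ecal$ be a successive extension. The \emph{type of a subbundle} $\Wcal\subset\Ecal$ consists of the saturations $\Scal_i$ of the images of $\Wcal\cap\Ecal_i$ in $\Dcal_i$. For aligned $\bS$, there is exactly one subbundle of type $\bS$. It is the preimage of some $\Scal_i$ in $\Ecal_i$ and has degree $\deg\bS$.

Suppose that $\bS$ is not aligned. Let $\Ecal^-\subset\Ecal_a$ and $\Ecal^+\subset\Ecal_b$ be the preimages of $\Scal_a$ and $\Scal_b$. Then $\Ecal':=\Ecal^+/\Ecal^-$ is a successive extension of the window, and every subbundle $\Wcal$ of type $\bS$ satisfies $\Ecal^-\subset\Wcal\subset\Ecal^+$. If $\Ecal'$ has integral weights after a twist, we can apply \S\ref{linear section} to $D_\tau(\Ecal')$ and its subspace $U_\tau=D_\tau(\Wcal/\Ecal^-)$. By \eqref{degree} and Lemma \ref{linear}(1), we obtain
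\begin{equation}\label{degree of W}
\deg\Wcal=\deg\bS+\avg_\tau\Big(t_H(U_\tau)-\min_{g\in\sN}t_H(gU_\tau)\Big).
\end{equation}

\begin{prop}\label{lower bound}
Let $\bS$ be an admissible type which gives a vertex of $P$. After enlarging $L$, every successive extension $\Ecal$ has a subbundle of type $\bS$ and of degree at least $\deg\bS$. In particular, we have $\HN(\Ecal)\ge P$.
\end{prop}

\begin{proof}
We may assume that $\bS$ is not aligned. By Proposition \ref{twist}, we can twist so that all $\Acal_i$ are de Rham. For $i<j$ the bundle $\sHom(\Acal_j,\Acal_i)$ has positive weights, so the flag of $(\Ecal')^+_\dR$ splits equivariantly. Hence $\Ecal'$ is de Rham. By \eqref{degree of W}, it suffices to construct a subbundle of type $\bS$.

We claim that for $a\le i<j\le b$, every Frobenius slope of $\Scal_j$ is less than every Frobenius slope of $\Dcal_i/\Scal_i$. Assume that both bundles are nonzero. Let $\bS^+$ be obtained from $\bS$ by enlarging $\Scal_i$ by the part of $\Dcal_i/\Scal_i$ of lowest Frobenius slope $\lambda^+$. Let $\bS^-$ be obtained from $\bS$ by removing from $\Scal_j$ the part of highest Frobenius slope $\lambda^-$. Another choice of twist shifts all Frobenius slopes equally, so $\bS^\pm$ are independent of the twist and descend to the original coefficient field. They are admissible, since positivity passes to quotient bundles.

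For each $\tau$, split the flag of $V=D_\tau(\Ecal')$ to realize $\bS^-,\bS,\bS^+$ by nested subspaces, and translate these by a general element of $\sN$. We obtain subspaces $U^-\subset U\subset U^+$ which minimize $t_H$ in their orbits and satisfy
\[U\cap V_i\subset U^-\qquad\text{and}\qquad U^+\subset U+V_i.\]
Moreover, $U$ is $i$-transverse by Lemma \ref{linear}(2). Let $h_\tau$ be the largest integer with $U\cap\Fil^{h_\tau}\not\subset V_i$, so that $V_i\subset U+\Fil^{h_\tau}$. Then all jumps of $U/U^-$ are at most $h_\tau$, and all jumps of $U^+/U$ are at least $h_\tau$. With $h=\avg_\tau h_\tau$, Lemma \ref{linear}(1) and \eqref{degree} give
\[h-\lambda^+\le\frac{\deg\bS^+-\deg\bS}{\rk\bS^+-\rk\bS}<\frac{\deg\bS-\deg\bS^-}{\rk\bS-\rk\bS^-}\le h-\lambda^-,\]
where the strict inequality holds because $\bS$ gives a vertex of $P$. This proves the claim.

Let $M$ be the $(\varphi,N,G_K)$-module of $\Ecal'$, with its flag $(M_i)$. Let $\overline Y_i\subset M_i/M_{i-1}$ for $a\le i\le b$ be the submodules corresponding to $0,\Scal_{a+1},\dots,\Scal_b$. We denote parts of Frobenius slope $\lambda$ by a superscript. For each slope $\lambda$ of $\bigoplus\overline Y_i$, take the largest $j$ with $\overline Y_j^\lambda\ne0$, and let $Y^\lambda$ be the preimage of $\overline Y_j^\lambda$ in $M_j^\lambda$. By the claim, $Y=\bigoplus Y^\lambda$ has graded pieces $\overline Y_i$. It is stable under $\varphi$ and $G_K$. For $\lambda$ and $j$ as above, the claim also gives $M_{j-1}^{\lambda-1}\subset Y$. Since $NY^\lambda$ lies in $M_j^{\lambda-1}$ and maps into $\overline Y_j$, it lies in $Y$. Thus $Y$ gives the desired subbundle by Proposition \ref{monodromy}.
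\end{proof}

\subsection{Families of extensions}\label{families}$ $

The HN polygons of successive extensions lie below $\HN(\bigoplus\Dcal_i)$, so they are finite in number. In this subsection, we fix a minimal one $\Pi$ and a vertex of $\Pi$ with abscissa $0<r<n$. For a successive extension $\Ecal$ with $\HN(\Ecal)=\Pi$, we write $\Wcal$ for the step of rank $r$ in its HN filtration.

\begin{defn}
A successive extension $\Ecal$ is \emph{optimal} if $\HN(\Ecal)=\Pi$ and $\sum_j\rk(\Wcal\cap\Ecal_j)$ is as small as possible subject to this.
\end{defn}

For optimal $\Ecal$, we put $\Qcal=\Ecal/\Wcal$ and $\Wcal_j=\Wcal\cap\Ecal_j$, and we let $\Qcal_j$ be the saturation of the image of $\Ecal_j$ in $\Qcal$. For $1\le k<m$, consider the natural map
\[\theta:\Ncal_k:=\sHom(\Ecal/\Ecal_k,\Ecal_k)\longrightarrow\Hcal:=\sHom(\Wcal,\Qcal),\]
and let $\Ical_k$ be its image, so that $(\Ical_k)_e=\sHom(\Wcal/\Wcal_k,\Qcal_k)_e$. We view $\Ncal_k$ as a square zero subalgebra of $\sEnd(\Ecal)$. Since $\mu_{\min}(\Wcal)>\mu_{\max}(\Qcal)$, we have $H^0(\Hcal)=0$. Proposition \ref{cohomology}(3) gives
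\begin{equation}\label{h2}
h^2(\Vcal)\le\rho\qquad\text{for every bundle $\Vcal$ with }\Vcal_e\subset(\Ncal_k)_e.
\end{equation}

In the next lemma, we regard bundles as $(\varphi,\Gamma)$-modules. A class in $H^1(\Ncal_k)$ is represented by a cocycle $\eta=(\eta_g)$, where $g$ runs over the monoid generated by $\varphi$ and $\Gamma$. For $s\in L$, the operators $(1+s\eta_g)g$ on $\Ecal$ define a successive extension $\Ecal(s)$. Its class in $H^1(\Ncal_k)$ is that of $\Ecal$ plus $s[\eta]$. ``Almost all'' means all but finitely many.

\begin{lemma}\label{variation}
Let $\Ecal$ be optimal, and let $\eta$ be a cocycle with values in $\Ncal_k$.
\begin{enumerate}[label=(\arabic*)]
\item We have $\HN(\Ecal(s))=\Pi$ for almost all $s\in L$.
\item There is a unique $\Rcal$-linear map $\psi:\Wcal\to\Qcal$ with $\theta(\eta_g)=\psi-g(\psi)$ for all $g$. It satisfies $\psi(\Wcal_j)\subset\Qcal_j$ for all $j$.
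\end{enumerate}
In particular, the map $H^1(\Ncal_k)\to H^1(\Hcal)$ is zero.
\end{lemma}

\begin{proof}
A line bundle $\Lcal$ is determined by $\Lcal_e$ and its weights. Hence the determinants of all subbundles of all successive extensions form a finite set $\Lambda$ of isomorphism classes.

Let $\mathbf E=\Ecal\otimes_LL[z]$ with the operators $(1+z\eta_g)g$, and consider the modules $\mathbf M=\Lcal^\vee\otimes\bigwedge^i\mathbf E$ for $\Lcal\in\Lambda$ and $0\le i\le n$. Each has a finite filtration whose graded pieces are of the form $\Vcal\otimes_LL[z]$ for bundles $\Vcal$. So the cohomology groups of its Herr complex are finitely generated over $L[z]$. For almost all $s$, none of the $H^1(\mathbf M)$ has $(z-s)$-torsion, and then all the maps $H^0(\mathbf M)\to H^0(\mathbf M/(z-s))$ are surjective.

Take such an $s$, and let $\Lcal$ be the determinant of a step of rank $i$ in the HN filtration of $\Ecal(s)$. Then $H^0(\mathbf M)$ contains a nonzero element $\sigma(z)$. After dividing by a power of $z$, we have a nonzero map $\sigma(0):\Lcal\to\bigwedge^i\Ecal$. Hence $\deg\Lcal\le\mu_{\max}(\bigwedge^i\Ecal)=\Pi(i)$. This shows $\HN(\Ecal(s))\le\Pi$, and (1) follows from the minimality of $\Pi$.

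Now fix such $\Lcal$ and $\sigma$ with $i=r$, so that $\deg\Lcal=\Pi(r)$. Whenever $\HN(\Ecal(s))=\Pi$, let $\Wcal(s)$ be the step of rank $r$. Then $\det\Wcal(s)$ is the part of maximal slope in $\bigwedge^r\Ecal(s)$. Thus $\sigma(s)$ is an isomorphism onto $\det\Wcal(s)$ for $s=0$ and for almost all $s$. Over each factor field of the total ring of fractions of $\Rcal$, the polynomial $\sigma$ therefore satisfies the Pl\"ucker relations and defines a curve $s\mapsto\Wcal(s)$ in a Grassmannian. Its tangent vector at $0$ is a map $\psi:\Wcal\to\Qcal$, which is defined over $\Rcal$ because $\sigma(0)$ generates $\det\Wcal$. The invariance of $\sigma$ modulo $z^2$ says that the graph of $z\psi$ is stable under $(1+z\eta_g)g$. This is the identity $\theta(\eta_g)=\psi-g(\psi)$. Uniqueness follows from $H^0(\Hcal)=0$.

For almost all $s$ we have $\rk(\Wcal(s)\cap\Ecal_j)\le\rk\Wcal_j$ for all $j$, and optimality forces equality. The map from $\Wcal(s)$ to $\Ecal/\Ecal_j$ thus has constant rank near $s=0$. Its derivative sends its kernel into its image, which means $\psi(\Wcal_j)\subset\Qcal_j$.
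\end{proof}

\begin{remark}
Part (1) is an instance of the semicontinuity of HN polygons, which is due to Shatz \cite{Sha} for projective varieties and to Liu \cite{Liu2} for $\varphi$-modules in the analytic topology. We gave a direct proof because we also need the derivative in (2).
\end{remark}

\begin{prop}\label{key}
Assume \ref{large} or \ref{generic} of Theorem \ref{intro general}, and let $\Ecal$ be optimal. For every $k$, the bundle $\Ical_k$ is positive and satisfies $D_\dR(\Ical_k)\subset\Hcal_\dR^+$.
\end{prop}

\begin{proof}
We first assume \ref{generic}. Put $\Ical=\sum_k\Ical_k$. Its saturation $\Jcal\subset\Hcal$ consists of the maps which send $\Wcal_j$ into $\Qcal_{j-1}$ for all $j$. Each $\psi$ from Lemma \ref{variation} induces maps $\Wcal_j/\Wcal_{j-1}\to\Qcal_j/\Qcal_{j-1}$, which are equivariant since $\theta(\eta_g)\in\Jcal$. They vanish because $\Scal_j$ and $\Dcal_j/\Scal_j$ have no common constituent, where $\bS$ is the type of $\Wcal$. So $\psi\in\Jcal$, and each map $H^1(\Ncal_k)\to H^1(\Jcal)$ is zero. As $\rho=0$, the kernel of $\bigoplus\Ncal_k\to\Ical$ has no $H^2$. Hence $H^1(\Ical)\to H^1(\Jcal)$ is zero. Lemma \ref{rank} now shows that $\Ical$ is positive and that $\Jcal_e^{G_K}=\Ical_e^{G_K}=0$. The map $\partial$ for $\Jcal$ is then injective by \eqref{seq1}, and it kills the image of $D_\dR(\Ical)$. Thus $D_\dR(\Ical)\subset\Jcal_\dR^+$, and both assertions follow.

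For the rest of the proof, we assume \ref{large} and $\Ical_k\ne0$.

\smallskip
\emph{Step 1: positivity.} Let $\Dcal''=\Ecal_k/\Wcal_k$, and let $\Fcal'$ be the saturation of $\Wcal/\Wcal_k$ in $\Ecal/\Ecal_k$. Then $\Ical_k\cong\sHom(\Fcal',\Dcal'')$. Let $\Sigma_0$ be the set of $\tau$ for which this bundle is not $\tau$-positive, and suppose $\Sigma_0\neq\emptyset$. Since $\Sigma_0$ is Galois stable, we have $|\Sigma_0|\ge d$. For this step only, we extend coefficients so that all constituents of $\Ecal$ are absolutely irreducible and all $\tau$ are defined over the coefficient field. Lemma \ref{variation}(2) persists by linearity, and $\rho$ is unchanged.

For $\tau\in\Sigma_0$, there is a largest subbundle $\Fcal_\tau\subsetneq\Fcal'$ with $\sHom(\Fcal_\tau,\Dcal'')$ $\tau$-positive, because $\tau$-positivity passes to subsheaves of direct sums. Let $\Fcal_0\subset\Fcal'$ be minimal among the subbundles contained in no $\Fcal_\tau$. Each maximal proper subbundle of $\Fcal_0$ is one of the $\Fcal_0\cap\Fcal_\tau$, so there are finitely many of them. Hence $\dim\Hom((\Fcal_0)_e,S)\le1$ for every constituent $S$ of $\Ecal$. The same argument for quotients gives a quotient bundle $\Dcal_0$ of $\Dcal''$ such that $\dim\Hom(S,(\Dcal_0)_e)\le1$ for every such $S$, and such that $\Ical_0=\sHom(\Fcal_0,\Dcal_0)$ is not $\tau$-positive for any $\tau\in\Sigma_0$.

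The map $\Ncal_k\to\Ical_0$ is surjective. By \eqref{h2} and Lemma \ref{rank}, the map
\begin{equation}\label{test map}
H^1(\Ncal_k)\longrightarrow H^1(G_K,(\Ical_0)_e)
\end{equation}
has rank at least $d-\rho\ge n-1$. On the other hand, the map $\psi$ attached to a cocycle $\eta$ depends linearly on $\eta$, and it induces equivariant maps $\Wcal_k\to\Qcal_k$ and $\Wcal/\Wcal_k\to\Qcal/\Qcal_k$. These give an element of
\[\Hom\big((\Wcal_k)_e,(\Dcal_0)_e\big)\oplus\Hom\big((\Fcal_0)_e,(\Qcal/\Qcal_k)_e\big).\]
By d\'evissage, this space has dimension at most $\rk\Wcal_k+\rk(\Qcal/\Qcal_k)\le n-2$. If the element vanishes, then $\psi$ induces an $\Rcal$-linear map $\Fcal_0\to\Dcal_0(c\infty)$ for large $c$, whose coboundary is the image of $\eta$ up to sign. In that case \eqref{test map} kills $[\eta]$. So \eqref{test map} has rank at most $n-2$, a contradiction.

\smallskip
\emph{Step 2: a Kronecker module.} Let $\Xi$ be the image of $D_\dR(\Ical_k)$ in $\Hcal_\dR/\Hcal_\dR^+$, and suppose $\Xi\ne0$. As $\Xi$ is a $K\otimes L$-module, we have $\dim_L\Xi\ge d>\rho$. Let $T\subset\Hcal_e^{G_K}$ be the space of equivariant maps $\Wcal_e\to\Qcal_e$ whose polar part at $\infty$ lies in $\Xi$. By \eqref{h2} and Lemma \ref{variation}, the image of $H^1(\Ical_k)\to H^1(\Hcal)$ has dimension at most $\rho$. It contains $\partial\Xi$, so \eqref{seq1} shows that the cokernel of $T\to\Xi$ has dimension at most $\rho$. In particular $T\ne0$.

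The generic fibers of $\Wcal$ and $\Qcal$ form a Kronecker module for $T$ over the function field of $X_L$. We claim that it is not geometrically stable. Otherwise its endomorphisms are scalars. The tensor automorphisms of the generic fiber functor commute with $T$, so they act by scalars on $(\Wcal\oplus\Qcal)_e$. By Tannakian duality \cite{Del}, $\sEnd(\Wcal\oplus\Qcal)_e$ is then a trivial representation. It follows that $\rho=0$ and that $(\Ical_k)_e$ is a trivial direct summand of $\Hcal_e$. In the sequence
\[H^1(\Ncal_k)\to H^1(\Ical_k)\to H^1(G_K,(\Ical_k)_e)\to H^1(G_K,\Hcal_e),\]
the first map is now surjective, the second is nonzero by Lemma \ref{rank}, and the third is injective. This contradicts Lemma \ref{variation} and proves the claim.

The HN filtration of our Kronecker module is $G_K$-stable by uniqueness. It thus gives filtrations of $\Wcal$ and $\Qcal$ by subbundles. Denote their graded pieces by $\Wcal^{(i)}$ and $\Qcal^{(i)}$, with ratios $q_1<q_2<\cdots$. Since $T\ne0$, some $i$ satisfies $0<q_i<\infty$.

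\smallskip
\emph{Step 3: removing the poles.} Let $L'/L$ be a finite extension over which all $\tau$ are defined, and decompose $\Xi_{L'}=\bigoplus\Xi^\tau$ accordingly. The annihilator of the image of $T_{L'}$ in $\Xi_{L'}^\vee$ has dimension at most $\rho$, so it projects injectively to the sum of at most $\rho$ components. Let $A\subset\Sigma$ index the other components. Then $T_{L'}\to\bigoplus_{\tau\in A}\Xi^\tau$ is surjective. A splitting gives $T_{L'}=T_0\oplus\bigoplus_{\tau\in A}T_\tau$, where $T_0$ is the kernel and $T_\tau$ lifts $\Xi^\tau$.

Apply Lemma \ref{kronecker} to the graded pieces with $0<q_i<\infty$, and let $B\subset A$ be the union of the resulting subsets. Either there are several graded pieces, or there is a single one which is not geometrically stable. In both cases $|B|\le n-2$. As $d\ge\rho+n-1$, every Galois orbit in $\Sigma$ meets $A\setminus B$.

The $G_K$-orbits of points of $X_{L'}$ above $\infty$ are indexed by $\Sigma$, and the elements of $T'=T_0\oplus\bigoplus_{\tau\in B}T_\tau$ have no pole at the orbits indexed by $A\setminus B$. Fix $i$ with $0<q_i<\infty$. Since the $i$-th graded piece is semistable for $T'$, some semi-invariant with rational coefficients does not vanish on a basis of $T'$. Its value is a nonzero equivariant map
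\[(\det\Wcal^{(i)})_e^{\otimes u}\longrightarrow(\det\Qcal^{(i)})_e^{\otimes v}\qquad\text{with }u\rk\Wcal^{(i)}=v\rk\Qcal^{(i)}>0,\]
defined over $L'$ and without poles at $A\setminus B$. The equivariant maps between these rank one representations form a line defined over $L$. So the set of $\tau$ at which our map has a pole is Galois stable, and is therefore empty. We conclude that $q_i\deg\Wcal^{(i)}\le\deg\Qcal^{(i)}$, which also holds trivially if $q_i=0$.

We sum these inequalities over all $i$ with $q_i<\infty$, and put $R=\sum\rk\Qcal^{(i)}=\sum q_i\rk\Wcal^{(i)}>0$. Since the $q_i$ increase, the left side is a nonnegative combination of degrees of quotient bundles of $\Wcal$, and is at least $R\,\mu_{\min}(\Wcal)$. The right side is the degree of a subbundle of $\Qcal$, and is at most $R\,\mu_{\max}(\Qcal)$. This contradicts $\mu_{\min}(\Wcal)>\mu_{\max}(\Qcal)$. Hence $\Xi=0$.
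\end{proof}

\begin{prop}\label{upper bound}
Assume \ref{large} or \ref{generic} of Theorem \ref{intro general}, and let $\Ecal$ be optimal. Then the type $\bS$ of $\Wcal$ is admissible, and $\deg\Wcal=\deg\bS$.
\end{prop}

\begin{proof}
We may assume that $\bS$ is not aligned. Put $\Wcal'=\Wcal/\Ecal^-$ and $\Qcal'=\Ecal^+/\Wcal$. The representations
\[(\Ical_a)_e=\sHom(\Wcal',\Acal_a)_e\qquad\text{and}\qquad(\Ical_{b-1})_e=\sHom(\Acal_b,\Qcal')_e\]
are de Rham by Proposition \ref{key}. By Proposition \ref{twist}, we can fix a twist which makes $\Acal_a$ de Rham. It makes $\Wcal'$ de Rham, hence also $\Acal_b$, and hence also $\Qcal'$. We use this twist only to form $D_\tau$; all successive extensions below have coefficients in $L$.

Fix $\tau$, and put $V=D_\tau(\Ecal')$ and $U=D_\tau(\Wcal')$. We have $U\cap V_a=0$ and $U+V_{b-1}=V$. The de Rham property of $\Qcal'$ and the two assertions of Proposition \ref{key} give, for $a\le k<b$,
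\begin{equation}\label{three}
\nu(V)\subset U,\qquad(\Fil^0\nf_k)U\subset U,\qquad U\text{ is $k$-transverse}.
\end{equation}

We now move $U$ while keeping $\Ecal_\dR^+$ fixed. Fix $a\le k<b$, and let $\Kcal$ be the kernel of $\Ncal_k\to\Ical_k$. Let $Y\subset D_\dR(\Ical_k)$ be the $L$-subspace of elements whose boundary in $H^1(G_K,\Kcal_\dR)$ comes from $H^1(G_K,\Kcal_e)$. Applying \eqref{seq2} and \eqref{h2} to $\Kcal(-c\infty)$ for large $c$, we see that $Y$ has codimension at most $\rho<d$. So $Y$ generates $D_\dR(\Ical_k)$ over $K\otimes L$, and its image in $D_\tau(\Ical_k)$ is Zariski dense.

Each $x\in Y$ has a lift $\tilde x\in(\Ncal_k)_\dR$ such that $\eta_g=g(\tilde x)-\tilde x$ lies in $\Kcal_e$ for all $g\in G_K$. For $s\in L$, define a $B$-pair $\Ecal(s)$ by taking the module $\Ecal_e$ with the action and lattice
\[(1+s\eta_g)g=(1-s\tilde x)\,g\,(1+s\tilde x)\qquad\text{and}\qquad(1-s\tilde x)\Ecal_\dR^+.\]
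It is a successive extension whose class in $H^1(\Ncal_k)$ is an affine function of $s$. Since $\Kcal$ preserves $\Wcal$, the submodule $\Wcal_e$ defines a subbundle $\Wcal(s)\subset\Ecal(s)$ of type $\bS$. The map $1+s\tilde x$ is an equivariant isomorphism $\Ecal(s)_\dR^+\to\Ecal_\dR^+$ which respects the flags and is the identity on graded pieces. It identifies the subspace attached to $\Wcal(s)$ with $(1+sx')U$, where $x'\in\nf_k$ is any lift of the image of $x$ in $D_\tau(\Ical_k)$.

By Lemma \ref{linear}(3), this move does not decrease $t_H$ at any embedding. Hence $\deg\Wcal(s)\ge\deg\Wcal$ by \eqref{degree of W}. For almost all $s$ we have $\HN(\Ecal(s))=\Pi$ by Lemma \ref{variation}(1). For such $s$ the degrees must be equal, so $t_H$ is unchanged, $\Wcal(s)$ is the HN step of rank $r$, and $\Ecal(s)$ is optimal.

We can therefore iterate these moves, with varying $k$. Let $Z$ be the Zariski closure of the set of subspaces of $V$ obtained from $U$ in this way. By the density of $Y$ at each stage, $Z$ is stable under every $1+\nf_k$, and so contains $\sN U$. Each subspace $U'$ obtained by moves satisfies \eqref{three} and $t_H(U')=t_H(U)$. Consequently, the closed conditions
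\[\nu(V)\subset U',\qquad(\Fil^0\nf_k)U'\subset U',\qquad t_H(U')\ge t_H(U)\]
hold for all $U'\in\sN U$. By Lemma \ref{linear}(4), the first two imply $\nu=0$ and $\Fil^0\nf_k=0$. As $\tau$ and $k$ were arbitrary, each $\sHom(\Acal_{k+1},\Acal_k)$ is positive, which means that $\bS$ is admissible. The third condition and \eqref{degree of W} give $\deg\Wcal=\deg\bS$.
\end{proof}

\subsection{Main theorem}\label{main section}$ $

We now assemble the results above, and then show that the bounds on the degree of $K$ are needed.

\begin{proof}[Proof of Theorem \ref{intro general}]
The inequality $\HN(\Ecal)\ge P$ is Proposition \ref{lower bound}. Assume \ref{large} or \ref{generic}, and let $\Pi$ be minimal as in \S\ref{families}. By Proposition \ref{upper bound}, every vertex of $\Pi$ comes from an admissible type. Hence $\Pi\le P$, and so $\Pi=P$.

It remains to compare $P$ with the polygon $P'$ formed over a finite extension $K'$. By passing to a further extension, we may assume that $K'/K$ is Galois and that \ref{large} holds over $K'$; this is possible since $\rho\le n^2/4$ over every field. Admissibility and the degree of a $G_K$-stable type are unchanged by restriction to $G_{K'}$, so $P\le P'$. Choose a $G_{K'}$-equivariant successive extension $\Ecal$ with $\HN(\Ecal)=P'$. Let $\bS$ be an admissible type over $K'$ which gives a vertex of $P'$. The subbundle given by Proposition \ref{lower bound} must be the HN step of $\Ecal$ at that vertex. Therefore $\bS$ is the only admissible type which gives this vertex. As $G_K$ permutes the admissible types over $K'$ and preserves their ranks and degrees, $\bS$ is $G_K$-stable. This proves $P'\le P$.
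\end{proof}

\begin{proof}[Proof of Theorem \ref{intro two step}]
Take $(\Dcal_1,\Dcal_2)=(\Dcal,\Fcal)$. Condition (i) says that the aligned types give points on or below the line of slope $\mu$ through the origin. The other admissible types are the pairs $(\Dcal',\Fcal')$ in (ii). For these we have $\alpha_{\tau,i}>\beta_{\tau,j}$ for all $i$ and $j$, so $\Delta_\tau=\sum_{i\le l}(\alpha_{\tau,i}-\beta_{\tau,i})$. Thus (i) and (ii) together say that $P$ is a line segment. The stated bound on $[K':\Q_p]$ implies \ref{large} over $K'$, so Theorem \ref{intro general} gives all assertions.
\end{proof}

\begin{remark}
Let us recover the existence part of \cite[Theorem 1.1.1]{Hong1}. By the classification in \cite{FF}, vector bundles on the curve over any algebraically closed perfectoid field $F$ of characteristic $p$ are direct sums of the stable bundles $\Ocal(\lambda)$. Such a field contains a copy of $\mathbb{C}_p^\flat$, so by pullback it suffices to work on $X$. There $\Ocal(\lambda)$ has an equivariant structure with all weights $0$, given by an isocrystal over $\mathbb{F}_p$ with trivial filtration. For these structures condition (ii) is vacuous, and Theorem \ref{intro two step} yields a semistable extension whenever (i) holds. A semistable vector bundle is determined by its rank and degree, so this is Hong's statement.
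\end{remark}

\begin{prop}\label{sharpness}
Let $L=\Q_p$ and $n\ge3$. In each of the following cases, there are bundles $\Dcal$ and $\Fcal$ of total rank $n$ which satisfy (i) and (ii) of Theorem \ref{intro two step} and have no semistable $G_K$-equivariant extension.
\begin{enumerate}[label=(\arabic*)]
\item $[K:\Q_p]\le n-2$. Here we can take $\rho=0$.
\item $[K:\Q_p]=uv$ for positive integers $u,v$ with $u+v=n-1$. Here we can take $\rho=uv$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), take $\Dcal=\Ocal(1-n)$ and $\Fcal=\Ocal(1)^{\oplus(n-1)}$, crystalline with all weights $0$. Then $\mu=0$, condition (i) holds, and (ii) is vacuous. The bundle $\Ocal(-n)$ has Frobenius slope $n$, while $\chi$ has Frobenius slope $-1$. Hence $\rho=0$ and $h^1(\Ocal(-n))=[K:\Q_p]<n-1$. The $n-1$ components of any extension class are thus linearly dependent, so every extension contains $\Ocal(1)$.

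For (2), write $K=\Q_p(\gamma)$, and let $K_0$ be its maximal unramified subfield with Frobenius $\sigma$. Define a vector in $K^u$ and a linear form on $K^{v+1}$ by
\[w=(1,\gamma,\dots,\gamma^{u-1})\qquad\text{and}\qquad\ell=(1,\gamma^u,\dots,\gamma^{u(v-1)},1).\]
Let $\Dcal$ and $\Fcal$ be the crystalline bundles given by the following filtered $\varphi$-modules:
\begin{align*}
\Dcal:&\quad K_0^u,\quad\varphi=p\sigma,&&\Fil^{-1}=K^u,\quad\Fil^0=Kw,\quad\Fil^1=0,\\
\Fcal:&\quad K_0^v\oplus K_0,\quad\varphi=p^2\sigma\oplus p^{1-2u}\sigma,&&\Fil^0=K^{v+1},\quad\Fil^1=\Fil^2=\ker\ell,\quad\Fil^3=0.
\end{align*}
They have degrees $1-2u$ and $2u-1$, so $\mu=0$. We also have $\rho=uv$. The vector $w$ lies in no proper submodule, and $\ell$ vanishes on no nonzero submodule. So every nonzero quotient of $\Dcal$ and every nonzero subbundle of $\Fcal$ has $0$ as a weight, and (ii) is vacuous. Subbundles of $\Dcal$ have jumps at most $0$ and Frobenius slopes $1$. Proper quotients of $\Fcal$ have all jumps equal to $2$ and Frobenius slopes at most $2$. Hence (i) holds by \eqref{degree}.

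Put $\Vcal=\sHom(\Fcal,\Dcal)$. It has the weight $0$ once, and its other weights are positive. Consider the exact sequence
\[H^1(\Vcal(-\infty))\to H^1(\Vcal)\to H^1(G_K,\Vcal|_\infty)\to H^2(\Vcal(-\infty))\to H^2(\Vcal).\]
The middle term has dimension $[K:\Q_p]=uv$ by Tate's theorem. The fourth term is dual to $\Hom(\Dcal(-\infty),\Fcal\otimes\chi)$, which is the space of all linear maps $f:\Q_p^u\to\Q_p^v$. The last term is dual to the subspace defined by $\ell(f(w),0)=0$. This subspace is zero, since the $\gamma^{i+uj}$ with $0\le i<u$ and $0\le j<v$ form a basis of $K$. So the third map is bijective, and the first map is surjective.

As $\Vcal(-\infty)$ is positive, every extension $\Ecal$ of $\Fcal$ by $\Dcal$ is therefore de Rham. Its lowest Frobenius slope $1-2u$ has multiplicity one and gives a line subbundle. The jump of this subbundle is at least $-1$, and at least $0$ if $u=1$. Its degree is thus positive by \eqref{degree}, so $\Ecal$ is not semistable.
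\end{proof}

\end{document}
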